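\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eq}{\begin{equation}}
\newcommand{\en}{\end{equation}}

\title{The free-energy of the six-vertex model with N\'eel and mixed boundary conditions beyond the leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how fast the six-vertex model with N\'eel, periodic, anti-periodic and mixed boundary conditions approaches its thermodynamic limit. We prove that these boundaries have the same free-energy for all positive weights. On the $N\times N$ lattice the correction to $\ln Z$ is $O(N)$ for every $\Delta\le 1$. For $\Delta>1$ it is of order $N^{3/2}$ for the N\'eel boundary and for almost all mixed boundaries, and in the N\'eel case we compute its coefficient exactly. We also prove that for $c\ge\max(a,b)$ the N\'eel boundary has the largest partition function among all fixed boundaries, on lattices of any size. At the ice-point, fixed boundaries realize every entropy between zero and the periodic value up to $O(1/N)$.
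\end{abstract}

\section{Introduction}

The ice rule makes the bulk of the six-vertex model sensitive to its boundary. The periodic free-energy was found by Lieb and Sutherland \cite{LIEB,BAXTER}; see \cite{DKKMT} for a rigorous derivation. Free \cite{WU} and anti-periodic \cite{BATCHELOR} boundaries reproduce it, whereas domain wall boundaries in general do not \cite{KZJ}.

Tavares, Ribeiro and Korepin \cite{TRK} put forward three further statements. The first is that the free-energy does not change if each row and each column is closed periodically or anti-periodically at will. Their argument assumes bounds on overlaps of transfer matrix eigenvectors, which they checked on finite lattices. The second is that the N\'eel boundary, whose arrows alternate, allows for the most configurations. This was checked up to $N=6$. The third is that the entropy of fixed boundaries takes all values from zero to the periodic value $S_{PBC}=\frac32\ln\frac43$. This was derived up to the domain wall value, and supported numerically beyond it in \cite{TRK2}.

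At the leading order $N^2$, much of this is accessible by other means. Minami \cite{MINAMI} compared periodic boundary patterns for $\Delta<1$, assuming that certain iterated limits exist. For $c\ge\max(a,b)$ the variational principle \cite{SHEFFIELD,LT} determines $\ln Z$ for fixed boundaries up to $o(N^2)$; for recent work on the domain wall limit shape see \cite{BUFETOV}. For $\Delta>1$, Aggarwal \cite{AGGARWAL} bounded partition functions up to factors $e^{o(N^2)}$ in the coexistence region of Bukman and Shore \cite{BUKMAN}. Finer asymptotics are known for boundaries with a determinant formula. For instance, the domain wall correction for $\Delta>1$ is linear in $N$ \cite{BLEHER}.

Our goal is to prove the three statements and to go beyond the leading order, although no determinant formula is available. Let the lattice have $N$ rows and $L$ columns, and let $f$ be the limit of $\frac{1}{NL}\ln Z$ for periodic boundaries. We prove the following.

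i) If $c\ge\max(a,b)$, no fixed boundary has a larger partition function than the N\'eel one, $Z_{NE}$, whatever $N$ and $L$ are. At the ice-point and for $L=N$, each $S\in[0,S_{PBC}]$ is within $O(1/N)$ of the entropy of a fixed boundary.

ii) If $\Delta\le1$, then $\ln Z=fNL+O(N+L)$ for the free boundary, the N\'eel boundary and all mixed boundaries allowed by parity, uniformly in the boundary.

iii) If $\Delta>1$, with $a:b:c=\sinh(\lambda+\gamma):\sinh\lambda:\sinh\gamma$, and if $L/N\ge1$ stays bounded, then
\eq
\ln Z_{NE}=NL\ln a-\sqrt{\lambda\gamma N}\,\Big(L+\frac N3\Big)+O(N^{11/8}).
\label{main}
\en
On a square lattice the correction is $-\frac43\sqrt{\lambda\gamma}\,N^{3/2}$.

iv) If $\Delta>1$ and $N\le L$, then $\ln Z=fNL+O(L\sqrt N)$ uniformly over the allowed mixed boundaries. For $L=N$, the order $N^{3/2}$ is attained by all but a vanishing fraction of them.

Thus these boundaries are all equivalent up to a surface term if and only if $\Delta\le1$. Our main result is (\ref{main}). To our knowledge, neither its exponent $3/2$ nor its coefficient has been obtained before.

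The article is organized as follows. Section \ref{sixvertex} sets up the model in terms of heights. Section \ref{fixed} deals with fixed boundaries for $\Delta\le1$, and section \ref{ferro} with the N\'eel boundary for $\Delta>1$. Mixed boundaries are treated in section \ref{mixed}, and we conclude in section \ref{conclusion}. Two estimates needed for (\ref{main}) are proved in appendices A and B.

\section{The six-vertex model}\label{sixvertex}

The weights $a,b,c$ are positive and $\Delta=(a^2+b^2-c^2)/2ab$. The letter $C$ denotes positive constants which may change from line to line. These constants, and those implied by $O(\cdot)$, depend only on the weights and on parameters declared to be fixed.

\subsection{Heights and boundary conditions}

We label the faces, including the outer ones, by $(x,y)$ with $0\le x\le L$ and $0\le y\le N$. Let $\chi(x,y)\in\{0,1\}$ be the parity of $x+y$, and let $|p-q|$ be the lattice distance between two faces. A height function is an integer function $h\equiv\chi \pmod 2$ which changes by $\pm1$ between adjacent faces. Arrow configurations correspond to height functions modulo even constants, with the higher face on the right of each arrow. The map $h\to-h$ reverses all arrows and preserves the weight $W(h)$ of the configuration.

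The vertex $(x,y)$ is surrounded by the four heights $h_{pq}=h(x+p,y+q)$, $p,q=0,1$. Its bottom, left, top and right spins are
\[
s_1=h_{10}-h_{00},\quad s_2=h_{00}-h_{01},\quad s_1'=h_{11}-h_{01},\quad s_2'=h_{10}-h_{11},
\]
where $+1$ means an up or a right arrow. We also set
\eq
j=\tfrac12(h_{11}-h_{00}),\qquad k=\tfrac12(h_{11}+h_{00}-h_{10}-h_{01}).
\label{jk}
\en
The six vertices are then
\[
\begin{array}{c|cccccc}
 &\omega_1&\omega_2&\omega_3&\omega_4&\omega_5&\omega_6\\ \hline
s_1,s_2&+,+&-,-&-,+&+,-&-,+&+,-\\
s_1',s_2'&+,+&-,-&-,+&+,-&+,-&-,+\\
\text{weight}&a&a&b&b&c&c\\
j&0&0&-1&1&0&0\\
k&0&0&0&0&1&-1
\end{array}
\]

A fixed boundary is a function $\xi\equiv\chi\pmod 2$ on the outer faces which changes by $\pm1$ between consecutive ones. Its partition function $Z(\xi)$ is the sum of $W(h)$ over the extensions $h$ of $\xi$. The N\'eel boundary is $\xi=\chi$. The free partition function $Z_{free}$ is the sum over all $4^{N+L}$ choices of boundary arrows.

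A mixed boundary is given by $\theta\in\{0,1\}^N$ and $\phi\in\{0,1\}^L$. In $Z_{\theta,\phi}$ we keep the terms of $Z_{free}$ in which the two end spins of each row $y$ have product $(-1)^{\theta_y}$, and those of each column $x$ have product $(-1)^{\phi_x}$. It vanishes unless the selection rule
\eq
\sum_y\theta_y\equiv\sum_x\phi_x \pmod 2
\label{rule}
\en
holds \cite{TRK}. The periodic case is $\theta=\phi=0$.

Cutting the lattice in two shows that $\ln Z_{free}$ is subadditive in $N$ and in $L$. Hence $\frac1{NL}\ln Z_{free}$ converges to its infimum as $N,L\to\infty$. We take this limit as the definition of $f$. It agrees with the periodic limit \cite{WU}, as we shall also see in section \ref{mixed}.

The restriction of $\chi$ to the boundary of any sub-rectangle gives N\'eel arrows or their reverse. Therefore $\ln Z_{NE}$ is superadditive, and for all sizes
\eq
Z_{NE}\le e^{fNL}\le Z_{free}.
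\label{subadd}
\en

\subsection{Changing the boundary}

Let the rectangle $R'$ be obtained from the lattice $R$ by removing $r$ rows or columns on each side, where $2r<N,L$. Let $\ell$ be a plane whose two slopes are at most $1-\eta$ in modulus. Suppose that the fixed boundaries $\xi$ of $R$ and $\xi'$ of $R'$ are both within $\delta$ of $\ell$. Then
\eq
Z_R(\xi)\ge e^{-Cr(N+L)}Z_{R'}(\xi')\qquad\text{whenever }\eta r\ge2\delta .
\label{frame}
\en

This is the usual Lipschitz extension argument \cite{SHEFFIELD}. We may assume $Z_{R'}(\xi')>0$. Let $\zeta$ denote $\xi$ and $\xi'$ taken together. We claim that $|\zeta(p)-\zeta(q)|\le|p-q|$. This is clear if both faces belong to $R'$, or if they lie on the same side or on adjacent sides of $R$. Otherwise $|p-q|\ge r$, and the difference is at most $(1-\eta)|p-q|+2\delta\le|p-q|$.

Consequently $h(p)=\min_q[\zeta(q)+|p-q|]$ is a height function which extends $\zeta$. We keep it on the frame, which has at most $2r(N+L)$ vertices, and sum over the interior of $R'$. This gives (\ref{frame}).

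\section{The six-vertex model with fixed boundary conditions}\label{fixed}

\subsection{Largest partition function}

We first show that for every lattice and every fixed boundary $\xi$,
\eq
Z(\xi)\le Z_{NE}\qquad\text{if } c\ge\max(a,b).
\label{max}
\en
The case $N=L=1$ shows that the condition on the weights cannot be weakened.

We use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec \cite{KL}. If four non-negative functions on $\mathbb Z^n$ satisfy
\eq
F_1(v)F_2(v')\le F_3\Big(\Big\lfloor\frac{v+v'}2\Big\rfloor\Big)F_4\Big(\Big\lceil\frac{v+v'}2\Big\rceil\Big)\qquad\text{for all }v,v',
\label{PL}
\en
with rounding in each coordinate, then $\sum F_1\sum F_2\le\sum F_3\sum F_4$. The case $n=1$ is the one in \cite{KL}, and the general case follows by summing over one coordinate at a time. Rounded averages of two height functions also underlie the log-concavity arguments of Sheffield \cite{SHEFFIELD}.

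The weight of a vertex equals $c\,(a/c)^{|h_{10}-h_{01}|/2}(b/c)^{|h_{11}-h_{00}|/2}$. Writing $h=2v+\chi$, we obtain
\eq
W=c^{NL}\exp\Big[-\sum_{\{p,q\}}\psi_{pq}(v_p-v_q)\Big].
\en
For diagonal neighbours, $\psi_{pq}(z)$ is $|z|\ln(c/a)$ or $|z|\ln(c/b)$. For adjacent faces, it vanishes at two consecutive integers and is $+\infty$ elsewhere. All these functions are convex on $\mathbb Z$.

Let $v^-$ and $v^+$ be the two rounded averages in (\ref{PL}). The integers $v^-_p-v^-_q$ and $v^+_p-v^+_q$ differ by at most one, and they have the same sum as $v_p-v_q$ and $v'_p-v'_q$. By convexity,
\eq
W(v)W(v')\le W(v^-)W(v^+).
\en
If $v$ and $v'$ have the boundaries $\xi$ and $-\xi$, then $v+v'=-\chi$ on the outer faces. In that case $v^-$ and $v^+$ have the boundaries $-\chi$ and $\chi$. Thus (\ref{PL}) holds for the restrictions of $W$ to these four boundaries, and $Z(\xi)Z(-\xi)\le Z(-\chi)Z(\chi)$. Reversal of arrows turns this into (\ref{max}).

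\subsection{Flat boundary conditions for $\Delta\le1$}

We claim that for $\Delta\le1$ each lattice has a fixed boundary $\xi^*$ such that
\eq
\max|\xi^*|\le1,\qquad Z(\xi^*)\ge4^{-(N+L)}Z_{free}.
\label{flat}
\en
If $\Delta<-1$, then $c>a+b$, and by (\ref{max}) we can take $\xi^*=\chi$.

For $|\Delta|\le1$ we use the known expansion in pairings of edges \cite{CAI}, also called the mirror model with loop weight two \cite{RYAN}. The four edges at a vertex can be paired in three ways, to which we give the weights
\[
\begin{array}{ll}
\text{left--right, bottom--top:}&(a+b-c)/2,\\
\text{left--top, bottom--right:}&(a+c-b)/2,\\
\text{left--bottom, top--right:}&(b+c-a)/2.
\end{array}
\]
These are non-negative exactly when $|\Delta|\le1$. Each $\omega_i$ admits two pairings which join incoming to outgoing arrows, and their weights add up to the weight of $\omega_i$.

A choice $\pi$ of pairings at all vertices splits the edges into closed loops and $N+L$ open strands. Let $w(\pi)$ be the product of its weights, with a factor $2$ for each closed loop. Call $\xi$ compatible with $\pi$ if each strand has one incoming and one outgoing boundary arrow. Then
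\eq
Z(\xi)=\sum_{\pi\text{ compatible with }\xi}w(\pi),\qquad Z_{free}=2^{N+L}\sum_\pi w(\pi).
\label{loops}
\en

Now group the external edges into consecutive couples, starting from the face $(0,0)$. Call a boundary balanced if each couple has one incoming and one outgoing arrow. There are $2^{N+L}$ balanced boundaries. With $\xi(0,0)=0$, their height returns to zero after each couple, so that $|\xi|\le1$.

The couples and the strands of $\pi$ are two perfect matchings of the external edges. Their union consists of even cycles, and along each cycle we can let incoming and outgoing arrows alternate. Hence every $\pi$ is compatible with some balanced boundary. By (\ref{loops}), the sum of $Z(\xi)$ over balanced boundaries is at least $2^{-(N+L)}Z_{free}$. This proves (\ref{flat}).

We now apply (\ref{frame}) twice, with $\ell=0$ and $\eta=1$. Placing $\xi^*$ inside a N\'eel boundary and using (\ref{subadd}), we get
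\eq
Z_{free}^{N\times L}\le e^{C(N+L)}Z_{NE}^{(N+4)\times(L+4)}\le e^{fNL+C(N+L)}.
\en
Next, let $\max|\xi|\le\delta$, with $\delta$ a positive integer and $N,L>4\delta$. We take $r=2\delta$ and place the boundary $\xi^*$ of the smaller lattice inside $\xi$. Together with (\ref{subadd}) and (\ref{flat}), this gives for all $\Delta\le1$
\eq
fNL-C\delta(N+L)\le\ln Z(\xi)\le\ln Z_{free}\le fNL+C(N+L).
\label{surface}
\en
The N\'eel boundary is the case $\delta=1$. The order $N+L$ cannot be lowered in general, since (\ref{loops}) gives $Z_{free}\ge2^{N+L}Z(\xi)$ for $|\Delta|\le1$.

\subsection{From the ferroelectric to the N\'eel boundary}

Let $a=b=c=1$ and $L=N$, so that $f=S_{PBC}$ \cite{LIEB}. The entropy of a fixed boundary is $S_N(\xi)=N^{-2}\ln Z(\xi)$. From (\ref{subadd}) and (\ref{max}) we have, for all $N$ and $\xi$,
\eq
S_N(\xi)\le S_N(\chi),\qquad S_{PBC}-\frac{4\ln2}{N}\le S_N(\chi)\le S_{PBC}.
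\label{entropy}
\en

Suppose that $\xi$ and $\xi'$ both have extensions and differ at a single face $p$, where $\xi'(p)=\xi(p)+2$. By symmetry we may put $p$ on the bottom side. If $h$ extends $\xi$, then
\[
h'(q)=\max\big[h(q),\,\xi'(p)-|p-q|\big]
\]
is a height function which extends $\xi'$. It equals $h+2$ on the set $X=\{q:h(q)=h(p)-|p-q|\}$, and it equals $h$ elsewhere.

If $q\in X$, the whole rectangle spanned by $p$ and $q$ lies in $X$. So $X$ is described by two monotone sequences of column heights, and there are at most $16^{N+1}$ possibilities for it. Since $h'$ and $X$ determine $h$, we get $Z(\xi)\le16^{N+1}Z(\xi')$. Reversal of arrows gives the opposite bound, so that
\eq
|S_N(\xi)-S_N(\xi')|\le (N+1)N^{-2}\ln16.
\label{step}
\en

Start from the ferroelectric state $h=x-y$, whose boundary has zero entropy. As long as $\max h\ge2$, lower a highest face by two. Then, as long as $\min h\le-1$, raise a lowest face by two. The process ends at $h=\chi$, and each move changes at most one outer face. By (\ref{entropy}) and (\ref{step}), every $S\in[0,S_{PBC}]$ is within $C/N$ of the entropy of a boundary met on the way. This completes the proof of i).

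\section{The six-vertex model at $\Delta>1$ with N\'eel boundary condition}\label{ferro}

A reflection of the lattice exchanges $a$ and $b$, so we assume $a>b+c$. We normalize the weights as
\eq
a=1,\qquad b=\frac{\sinh\lambda}{\sinh(\lambda+\gamma)},\qquad c=\frac{\sinh\gamma}{\sinh(\lambda+\gamma)},\qquad\lambda,\gamma>0.
\en
The diagonal $x-y=u$ contains $\tau(u)=\min(N+u,N,L-u)$ vertices, for $N\le L$ and $-N\le u\le L$.

We prove more than (\ref{main}). Fix a polarization $m\in(-1,1)$ and a number $\rho\ge1$, and let $N\le L\le\rho N$. We show that, as $N\to\infty$, every fixed boundary with $|\xi(x,y)-m(x-y)|\le N^{1/3}$ satisfies
\eq
\ln Z(\xi)=-Q+O(N^{11/8}),\qquad Q=\kappa\sum_u\sqrt{\tau(u)},\qquad \kappa=\sqrt{\lambda\gamma(1-m^2)}.
\label{general}
\en
Since $\sum_u\sqrt{\tau(u)}=\sqrt N(L+N/3)+O(\sqrt N)$, the case $m=0$ gives (\ref{main}).

The following picture, for $m=0$, guides the proof. The two frozen phases may form diagonal stripes of width $w$. The walls between them cost $\lambda\tau/w$ per diagonal, and matching the stripes to the boundary costs $\gamma w/4$ per diagonal. The minimum over $w$ is $\sqrt{\lambda\gamma\tau}$. A similar competition is familiar from twinning in martensites, where branched patterns can do better than stripes \cite{KM}. We have to show that here no other pattern does better.

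\subsection{Stochastic weights}

Let $J$ and $K$ be the sums of $j$ and $k$ over the vertices of a rectangle. By (\ref{jk}) both sums telescope, so they depend only on the boundary. Such conservation laws relate the model to the stochastic six-vertex model \cite{GWA,AGGARWAL}. We need all four ways of doing so, which come from the identities
\eq
be^{\gamma}+ce^{-\lambda}=be^{-\gamma}+ce^{\lambda}=1.
\label{ids}
\en

Multiply the weight of each vertex by $e^{\alpha\gamma j+\alpha'\lambda k}$, where $\alpha,\alpha'=\pm1$. If $\alpha'=\alpha$, the new weights add up to one within each of the pairs $\{\omega_3,\omega_5\}$ and $\{\omega_4,\omega_6\}$. They are then transition probabilities from $(s_1,s_2)$ to $(s_1',s_2')$. If $\alpha'=-\alpha$, the same holds for $\{\omega_3,\omega_6\}$ and $\{\omega_4,\omega_5\}$, and we get transition probabilities in the opposite direction.

In each case $Z(\xi)e^{\alpha\gamma J+\alpha'\lambda K}$ is the probability of the arrows on two sides given those on the other two. Therefore, for every rectangle and every fixed boundary,
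\eq
Z(\xi)\le e^{-\gamma|J|-\lambda|K|}.
\label{gauge}
\en
In particular $1\le Z_{free}\le4^{N+L}$, and $f=\ln a=0$.

We call the vertices of weight $b$ or $c$ defects, and denote their number by $D(h)$. Two adjacent vertices which are not defects share an edge, so all their spins are equal. Fix $\varepsilon>0$ with $e^\varepsilon(b+c)<1$. Applying (\ref{gauge}) to the weights $(1,e^\varepsilon b,e^\varepsilon c)$, we obtain
\eq
\sum_{h\text{ extends }\xi}W(h)\,e^{\varepsilon D(h)}\le1.
\label{defects}
\en

\subsection{Upper bound}

On the whole lattice (\ref{gauge}) is too weak, because the terms of $J$ and $K$ cancel. We apply it instead to blocks of side $M=\lceil N^{1/6}\rceil$. By (\ref{defects}), the configurations with $D>Q/\varepsilon$ contribute at most $e^{-Q}$. We may therefore assume that $D\le Q/\varepsilon=O(N^{3/2})$.

For each offset $o\in\{0,\dots,M-1\}^2$, cut the lattice along the interior lines of faces $x\equiv o_1$ and $y\equiv o_2 \pmod M$. The heights on these lines will be called the skeleton. Together with $\xi$, the skeleton determines
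\eq
E_o=\sum_B\big(\gamma|J_B|+\lambda|K_B|\big),
\en
where $B$ runs over the complete $M\times M$ blocks. By (\ref{gauge}), applied to all blocks, the configurations with a given skeleton have total weight at most $e^{-E_o}$.

We next count skeletons. A turn is a place where the increment of $h$ along a line changes sign. Let $n_o$ be the number of turns in the skeleton. A line is determined by $\xi$, its first increment and its turns, and there are at most $2NL$ places for turns. Hence
\eq
\sum_{\text{skeletons}}(2NL)^{-n_o}\le2^{N+L}\Big(1+\frac1{2NL}\Big)^{2NL}\le e\,2^{N+L}.
\label{count}
\en
At a turn, two adjacent vertices have different spins $s_1$ or different spins $s_2$, so one of them is a defect. All interior lines together thus have at most $4D$ turns. The average of $n_o$ over the offsets is then at most $4D/M$.

Let $\bar E(h)$ be the average of $E_o$ over the offsets. We show below that
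\eq
\bar E(h)\ge Q-CN^{11/8}\qquad\text{if } D(h)\le Q/\varepsilon.
\label{Ebar}
\en
Since $(4D/M)\ln(2NL)=O(N^{4/3}\ln N)$, each such $h$ then has an offset for which
\[
E_o\ge Q-CN^{11/8}+n_o\ln(2NL).
\]
We sum $e^{-E_o}$ over all offsets and all skeletons with this property. By (\ref{count}),
\eq
Z(\xi)\le e^{-Q}+e\,M^2\,2^{N+L}e^{-Q+CN^{11/8}},
\en
which is the upper bound in (\ref{general}).

It remains to prove (\ref{Ebar}). For $0\le x\le L-M+1$ and $0\le y\le N-M+1$, define the averaged height and its deviation from the plane,
\eq
H(x,y)=\frac1{M^2}\sum_{p,q=0}^{M-1}h(x+p,y+q),\qquad G=H-m(x-y).
\en
Let also $\sigma(x,y)=H(x,y)-H(x,y+1)$. By a point we mean the lower left corner $(x,y)$ of a complete block, so that $x\le L-M$ and $y\le N-M$. Each such block occurs for exactly one offset. From (\ref{jk}) we obtain the identity
\eq
\bar E=\sum_{\text{points}}\Big[\frac\gamma2|G(x+1,y+1)-G(x,y)|+\frac\lambda2|\sigma(x+1,y)-\sigma(x,y)|\Big].
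\en

At both ends of a diagonal we have $|G|\le N^{1/3}+2M$. The variation of $G$ along the diagonal $u$ is therefore at least $2\max|G|-O(N^{1/3})$. This maximum is at least $1/\tau(u)$ times the sum of $|G|$ over the points of the diagonal. It follows that
\eq
\bar E\ge\sum_{\text{points}}\Big[\frac{\gamma|G(x,y)|}{\tau(x-y)}+\frac\lambda2|\sigma(x+1,y)-\sigma(x,y)|\Big]-O(N^{4/3}).
\label{rows}
\en
This sum can be estimated one row at a time.

Call a point good if its block has no defects, and bad otherwise. There are at most $DM^2=O(N^{11/6})$ bad points. All spins in the block of a good point are equal, so that
\eq
\sigma(x,y)=\pm1,\qquad G(x+1,y)-G(x,y)=\sigma(x,y)-m
\label{good}
\en
there. At a bad point this increment of $G$ is at most $2$ in modulus.

Let $I$ be a segment of consecutive points in a row. Let $\nu_I$ be the number of its bad points and $\tau_I$ the maximum of $\tau$ on it. In appendix A we deduce from (\ref{good}) that $I$ contributes at least
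\eq
\frac{\kappa}{\sqrt{\tau_I}}\Big(|I|-1-\frac{4\nu_I}{1-|m|}\Big)-2\lambda
\label{segment}
\en
to the sum in (\ref{rows}).

We discard the points with $\tau<N^{11/12}$, and cut the remaining ones into $O(N^{5/4})$ segments of length at most $N^{3/4}$. In the sum of (\ref{segment}) over the segments, the terms with $\nu_I$ amount to $O(N^{11/6-11/24})=O(N^{11/8})$. The terms $-\kappa/\sqrt{\tau_I}$ and $-2\lambda$ amount to $O(N^{5/4})$. At each point of $I$ we have $\tau_I^{-1/2}\ge\tau^{-1/2}-N^{3/4}\tau^{-3/2}$, and the diagonal $u$ has $\tau(u)-M+1$ points. Hence
\eq
\sum_I\frac{|I|}{\sqrt{\tau_I}}\ge\sum_{u:\,\tau(u)\ge N^{11/12}}\sqrt{\tau(u)}-O(N^{5/4})=\sum_u\sqrt{\tau(u)}-O(N^{11/8}).
\en
This proves (\ref{Ebar}).

\subsection{Lower bound}

We build configurations out of two kinds of $n\times n$ squares. The walls between stripes are made of domain wall squares. Bleher and Liechty \cite{BLEHER} proved that, in our normalization, $e^{\lambda n}Z_n^{DWBC}$ has a positive limit. (Their $t-\gamma$ and $2\gamma$ are our $\lambda$ and $\gamma$, and $a$, $b$ are exchanged.) Thus
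\eq
\ln Z_n^{DWBC}\ge-\lambda n-C.
\label{DW}
\en

Near the boundary we use planes whose gradient $(s,t)\in(-1,1)^2$ obeys
\eq
\artanh s+\artanh t=\pm\lambda.
\label{hyperbola}
\en
For such a fixed gradient and large $n$, we show in appendix B that every fixed boundary $\zeta$ of the square within distance $2$ of the plane satisfies
\eq
\ln Z(\zeta)\ge-\frac\gamma2|s+t|\,n^2-Cn^{3/2}.
\label{layer}
\en

\subsubsection{The stripes}

Let $\tilde\tau=\max(\tau,N^{11/12})$ and $A(u)=(\kappa/\gamma)\sqrt{\tilde\tau(u)}$. We define an integer function $P(u)\equiv u\pmod2$ on $-N\le u\le L$, starting within distance one of $mu$. It takes steps $+1$ until $P-mu\ge A$, then steps $-1$ until $P-mu\le-A$, and so on. We interpolate it linearly. It has $O(\sqrt N)$ corners $u_i$, whose spacings lie between $N^{11/24}/C$ and $C\sqrt N$.

Consider one period, from a local minimum of $P$ to the next. Its length is $O(\sqrt{\tilde\tau})$, and the overshoots at the corners are bounded. Up to factors $1+O(N^{-11/24})$, the functions $\tilde\tau$ and $A$ are therefore constant on it, its length is $4A/(1-m^2)$, and the mean of $|P-mu|$ is $A/2$. With the same accuracy, its two corners and its deviation from $mu$ cost
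\[
2\lambda\tilde\tau+\gamma\,\frac A2\,\frac{4A}{1-m^2}=\kappa\sqrt{\tilde\tau}\,\frac{4A}{1-m^2}.
\]
The incomplete periods at the two ends cost $O(N)$. Since $\sum_u(\sqrt{\tilde\tau}-\sqrt\tau)=O(N^{11/8})$, summing over the periods gives
\eq
\lambda\sum_i\tau(u_i)+\gamma\sum_u|P(u)-mu|\le Q+O(N^{11/8}).
\label{cost}
\en

\subsubsection{The boundary layer}

Let $\ell=m(x-y)$ and $\mu=\artanh m$. For each side of the lattice there are two planes which agree with $\ell$ on that side and obey (\ref{hyperbola}). Their gradients are $(m,\tanh(-\mu\pm\lambda))$ for the horizontal sides and $(\tanh(\mu\pm\lambda),-m)$ for the vertical ones. Inside the lattice one of them lies above $\ell$ and the other below it. The gap is proportional to the distance from the side.

Let $U^+$ be the minimum of the four upper planes and $U^-$ the maximum of the four lower planes. We set
\eq
V=\max\big[U^-,\min\big(P(x-y),U^+\big)\big].
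\en
This function equals $\ell$ on the boundary and changes by at most one between adjacent faces. Let $h_0$ be the largest integer not exceeding $V$ which has the parity of $\chi$. Then $h_0$ is a height function, $|h_0-V|\le2$, and $h_0=P$ wherever $V=P$.

Along the diagonal $u$, the function $V-\ell$ has constant sign. Its modulus is concave, vanishes at both ends and is at most $|P(u)-mu|$. Therefore
\eq
\sum_{\text{vertices}}|V(x+1,y+1)-V(x,y)|\le2\sum_u|P(u)-mu|.
\label{variation}
\en

Cut the rectangle into $O(\sqrt N)$ diagonal strips at the corners of $P$ and at the zeros of $P-mu$. In each strip, $V$ is the minimum or the maximum of five affine functions. The part of a strip where $V$ equals the plane attached to a given side is thus a convex polygon, which we call a cap. It lies within $O(\sqrt N)$ of that side, because $|P-mu|=O(\sqrt N)$, so its diameter is $O(\sqrt N)$. The caps have total perimeter $O(N)$ and total area $O(N^{3/2})$. They cover the boundary of the rectangle, and $V=P$ outside them.

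\subsubsection{Collecting the weights}

Take $n=\lceil N^{1/3}\rceil$. We select the squares of the grid $n\mathbb Z^2$ which lie in a single cap. Along each diagonal $u_i$ we also place consecutive $n\times n$ squares, corner to corner and bisected by that diagonal, and select those which lie in the lattice and meet no cap. For large $N$ the selected squares do not overlap. We sum over all configurations which agree with $h_0$ outside the interiors of these squares. Their total weight has three factors.

i) In a square on the diagonal $u_i$ we have $h_0=\text{const}\pm|x-y-u_i|$, which gives a domain wall boundary or its reverse. By (\ref{DW}), these squares contribute at least $-\lambda\sum_i\tau(u_i)-O(N^{3/2}/n)$ to $\ln Z$.

ii) There are $O(N^{3/2}/n^2)$ squares in the caps. By (\ref{layer}) and (\ref{variation}), they contribute at least $-\gamma\sum_u|P(u)-mu|-O(N^{3/2}/\sqrt n)$.

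iii) The height function $P(x-y)$ has defects only on the diagonals $u_i$. So every defect of $h_0$ outside the selected squares lies within $O(n)$ of the boundary of a cap. There are $O(Nn)$ such vertices, each of weight at least $\min(b,c)$.

All three errors are $O(N^{4/3})$. By (\ref{cost}), the boundary of $h_0$ therefore has $\ln Z\ge-Q-O(N^{11/8})$.

Finally, let $\xi$ be any boundary within $N^{1/3}$ of $\ell$. We carry out the construction on the lattice $R'$ with $r=\lceil2N^{1/3}/(1-|m|)\rceil$, whose value of $Q$ is smaller. We then apply (\ref{frame}) at the additional cost $O(N^{4/3})$. This completes the proof of (\ref{general}).

\section{The six-vertex model with mixed boundary conditions}\label{mixed}

\subsection{General term}

Every mixed boundary obeying (\ref{rule}) contains a fixed boundary of bounded height. To construct it, let the left spins alternate along the rows with $\theta_y=1$, starting with $+1$. Let the bottom spins alternate along the columns with $\phi_x=1$, starting with $-1$. Let the spins also alternate along the remaining rows and along the remaining columns. The right and top spins are then fixed by $\theta$ and $\phi$.

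The net flux of arrows vanishes if the left and bottom spins of the anti-periodic rows and columns add up to zero. By (\ref{rule}) this sum is $0+0$ or $1-1$. So the arrows define a fixed boundary $\xi$ with $\xi(0,0)=0$. The partial sums of the spins along each side are at most $2$ in modulus, whence $\max|\xi|\le4$. Moreover, $Z(\xi)\le Z_{\theta,\phi}\le Z_{free}$.

For $\Delta\le1$ and $N,L\ge17$, the bounds (\ref{surface}) now give
\eq
|\ln Z_{\theta,\phi}-fNL|\le C(N+L),
\label{mixed1}
\en
with $C$ independent of $\theta$ and $\phi$. This completes the proof of ii).

For $\Delta>1$ and $17\le N\le L$, we use (\ref{frame}) to get
\[
Z_{\theta,\phi}\ge e^{-C(N+L)}Z_{NE}^{(N-16)\times(L-16)}.
\]
We cut the N\'eel lattice into rectangles of aspect ratio between one and two, and apply superadditivity and (\ref{main}). Together with (\ref{gauge}), this gives
\eq
-CL\sqrt N\le\ln Z_{\theta,\phi}-fNL\le(N+L)\ln4 .
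\label{mixed2}
\en
By (\ref{mixed1}) and (\ref{mixed2}), all allowed mixed boundaries have the same free-energy. This holds for all positive weights and however $N$ and $L$ tend to infinity.

\subsection{Typical term for $\Delta>1$}

We keep the normalization of section \ref{ferro}, and take $L=N$ large and $w=\lfloor\sqrt N\rfloor$. Call $\phi$ well mixed if any $w$ consecutive columns include at least $w/3$ periodic and $w/3$ anti-periodic ones. The alternating pattern is well mixed. By Hoeffding's inequality, so are all but a fraction $2Ne^{-w/18}$ of the patterns. We show that in this case, for every allowed $\theta$,
\eq
-CN^{3/2}\le\ln Z_{\theta,\phi}-fN^2\le-N^{3/2}/C.
\label{typical}
\en
In view of (\ref{mixed2}), only the second inequality needs a proof.

Choose at least $N/(7w)$ disjoint groups of $3w$ consecutive columns in the range $N/4\le x<3N/4$. Fix a configuration and a group, and consider the middle third of the group. On the bottom side or on the top side, each spin value occurs there at least $w/6$ times. Otherwise both rows of spins would be constant outside fewer than $w/6$ columns, and $\phi$ would be constant outside fewer than $w/3$ columns. Suppose that the bottom side has this property. The other case follows by rotating the lattice by $\pi$.

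We claim that the strip of vertices $(x+y,y)$, with $x$ in the group and $0\le y<N/4$, has at least $w^2/6$ defects. This is clear if each of its rows has a defect. Otherwise all spins in some row $y$ of the strip have a common value $\sigma$. The function
\[
d(x)=\tfrac\sigma2\,[h(x+y,y)-h(x,0)]
\]
is then non-decreasing on the group, and it grows by one at each bottom spin equal to $-\sigma$. Thus $|d(x)|+|d(x+2w)|\ge w/6$ for each of the first $w$ values of $x$. By (\ref{jk}), the diagonal $x$ of the strip has at least $|d(x)|$ vertices of weight $b$. This proves the claim.

Strips attached to the same side are disjoint. Every configuration therefore has $D\ge\frac12\cdot\frac{N}{7w}\cdot\frac{w^2}6=Nw/84$. Summing (\ref{defects}) over the boundary arrows gives $Z_{\theta,\phi}\le16^Ne^{-\varepsilon Nw/84}$. This proves (\ref{typical}) and completes the proof of iv).

\section{Conclusion}\label{conclusion}

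We have proved the statements of \cite{TRK} on mixed, N\'eel and interpolating boundary conditions, and obtained finite-size corrections for them.

1. Mixed and N\'eel boundaries have the periodic free-energy for all positive weights. For $\Delta\le1$ they differ from the periodic case at most by a surface term. This includes the part of the disordered phase with $c<\max(a,b)$, where the convexity used in \cite{SHEFFIELD} fails.

2. For $\Delta>1$ the N\'eel boundary and almost all mixed boundaries have no finite surface free-energy, because the correction is of order $N^{3/2}$. For fixed boundaries of uniform polarization $m$, its coefficient is given by (\ref{general}). It decreases continuously from the N\'eel value at $m=0$ to zero as $|m|\to1$.

3. The N\'eel boundary is the largest fixed boundary term on all lattices exactly when $c\ge\max(a,b)$. At the ice-point the entropies of fixed boundaries never exceed $S_{PBC}$, and they fill $[0,S_{PBC}]$ with gaps $O(1/N)$.

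We have not tried to optimize the exponent $11/8$. The coefficient of $N^{3/2}$ for a general mixed boundary remains open, as does the coefficient of the surface term for $\Delta\le1$. We have shown that stripes of width of order $\sqrt N$ attain the asymptotics (\ref{main}), and it would be interesting to prove that typical configurations have this form.

\section*{Appendix A: The estimate along a row}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove (\ref{segment}). List the good points of $I$ from left to right, and split the list into maximal runs of constant $\sigma$. The blocks of two adjacent good points overlap, so they have the same $\sigma$. Hence there are at most $\nu_I+1$ runs.

The variation of $\sigma$ between consecutive runs is at least $2$, and the signs of the runs alternate. The second term of (\ref{rows}) thus contributes at least
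\eq
\lambda(\text{number of runs}-1)\ge\sum_{\text{runs}}\lambda(1+\sigma m)-2\lambda.
\label{A1}
\en

Consider a run $x_1<\dots<x_g$, with $\nu$ bad points between $x_1$ and $x_g$. Set $g'=g-1-2\nu/(1-|m|)$. By (\ref{good}), for $2i\le g$ we have
\[
|G(x_i)|+|G(x_{g+1-i})|\ge(1-\sigma m)(g+1-2i)-2\nu\ge(1-\sigma m)(g'+2-2i).
\]
We sum over those $i\ge1$ for which the right hand side is positive. With $g'_+=\max(g',0)$, this gives $\sum_{i=1}^g|G(x_i)|\ge(1-\sigma m)(g'_+)^2/4$.

Including its share of (\ref{A1}), the run contributes at least
\eq
\lambda(1+\sigma m)+\frac{\gamma(1-\sigma m)(g'_+)^2}{4\tau_I}\ge\frac{\kappa\,g'}{\sqrt{\tau_I}},
\en
by the inequality between the arithmetic and geometric means. Finally,
\[
\sum_{\text{runs}}g'\ge(|I|-\nu_I)-(\nu_I+1)-\frac{2\nu_I}{1-|m|}\ge|I|-1-\frac{4\nu_I}{1-|m|},
\]
and (\ref{segment}) follows.

\section*{Appendix B: Stationary boundary layers}
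\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Here we prove (\ref{layer}). We use the stationary states of the stochastic model \cite{AGGARWAL2}, which serve a similar purpose in \cite{AGGARWAL}.

Let $\alpha'=\alpha$ be the sign in (\ref{hyperbola}), and take the corresponding transition probabilities on the $n\times n$ square. Choose the bottom and left spins independently, equal to $+1$ with probabilities $p=(1+s)/2$ and $q=(1-t)/2$ respectively. The condition (\ref{hyperbola}) is equivalent to
\eq
(1-p)\,q\,ce^{\alpha\lambda}=p\,(1-q)\,ce^{-\alpha\lambda}.
\en
This says that $\omega_5$ and $\omega_6$ are equally likely, so $(s_1',s_2')$ has the same law as $(s_1,s_2)$. Updating one vertex at a time, we see that the top and right spins of the square are again independent, with parameters $p$ and $q$.

By Kolmogorov's inequality, the partial sums along a given side stay within $3\sqrt n$ of their means with probability at least $8/9$. Hence the whole boundary lies within $6\sqrt n$ of the plane $sx+ty$ with probability at least $5/9$. There are at most $16^n$ boundaries, so one such boundary $\zeta'$ has probability at least $16^{-n}/2$.

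This probability is at most $Z(\zeta')e^{\gamma|J|+\lambda|K|}$. Telescoping (\ref{jk}) gives $J=\frac12(s+t)n^2+O(n^{3/2})$ and $K=O(\sqrt n)$. Therefore
\eq
\ln Z(\zeta')\ge-\frac\gamma2|s+t|\,n^2-Cn^{3/2}.
\label{B2}
\en

Now let $\zeta$ be any fixed boundary within distance $2$ of a plane with gradient $(s,t)$. Put $\eta=1-\max(|s|,|t|)$ and $r=\lceil14\sqrt n/\eta\rceil$. We apply (\ref{B2}) to the inner square of side $n-2r$, and shift $\zeta'$ by an even constant so that it lies within $7\sqrt n$ of that plane. Then (\ref{frame}) gives (\ref{layer}).

\end{document}
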